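\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}[section]
\newtheorem{remark}{Comment}[section]
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\bE}{\bar{\mathrm{E}}}
\newcommand{\lp}{\lesssim_P}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{\bf A Conditioning Proof of Valid Post-Selection Inference in Approximately Sparse Quantile Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Belloni, Chernozhukov and Kato on inference for one coefficient in a high-dimensional, heteroscedastic quantile regression. It covers the orthogonal score estimator, the double selection estimator, the score statistic and the three standard errors. The discontinuous score is handled by conditioning, which replaces the entropy calculations of the original proof. The only inequalities we import are those of Hoeffding and Bernstein, symmetrization, and contraction. We make explicit three hypotheses on density estimation that the original proof uses, and show by examples that the statement fails without them.
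\end{abstract}

\section{Introduction}

The effect of a treatment $d$ on the distribution of an outcome $y$ is often summarized by the coefficient $\alpha_\tau$ in the model
$$\tau\text{-quantile}(y\mid d,z)=d\alpha_\tau+g_\tau(z),$$
where $g_\tau$ is close to a combination of $s$ out of $p$ controls and $p$ may exceed the sample size $n$. Belloni, Chernozhukov and Kato \cite{BCK}, henceforth BCK, constructed two post-selection estimators that satisfy
$$\sigma_n^{-1}\sqrt n(\check\alpha-\alpha_\tau)\rightsquigarrow N(0,1)$$
even when the selection makes mistakes. This paper gives a simpler proof of their Theorem 1.

The main difficulty is that the score is a discontinuous function of nuisance estimates computed from the same sample. BCK bound the score uniformly over a function class containing those estimates. Their argument has nineteen lemmas. It draws on uniform entropy bounds for products of function classes, a local maximal inequality, the Rudelson--Vershynin theorem and self-normalized moderate deviations.

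We use none of these tools. We rely instead on two elementary properties of regression quantiles, both due to Koenker and Bassett \cite{KB}. First, a fit on $k$ regressors interpolates $k$ observations. The Lasso step sees the responses only through such fits, so given the design the preliminary estimates are determined by $O(s)$ responses. A union bound then lets us treat them as constants. Second, a fit does not change when responses move without crossing it. The responses are therefore still independent given the fit and the signs of its residuals. This lets us replace the indicator in the double selection score by a Lipschitz function.

The first device is the sample compression argument of \cite{LW}. The second is an analogue of the Markov property of stopping sets \cite{Kurtz,Zuyev,LM}, and we combine it with an exponential bound in the style of Azuma's for multiplicative systems \cite{Azuma}. Other exact identities for regression quantiles are exploited in \cite{GCC} (leave-one-out) and \cite{CW} (order statistics in panels). Our derivation of the preliminary rates follows \cite{BRT,BC,BCCH,BvdG,BCK}, with a restriction to small residuals as in \cite{TWZ}. Inference based on other debiased quantile estimators is studied in \cite{ZKL,BK,GW}. We know of no other proof of the theorem of BCK.

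\textbf{Notation.} Observations are independent, not necessarily identically distributed, and their laws may depend on $n$. We write $\En$ for the average over $i\le n$, $\bE=\Ep\En$ and $\|a\|_n^2=\En[a^2]$, often dropping the index $i$. The norm $\|\cdot\|$ is Euclidean. The relations $a\lesssim b$ and $a\lp b$ mean $a=O(b)$ and $a=O_P(b)$, and
$$a\doteq b\quad\text{means}\quad a-b=o_P(n^{-1/2}).$$
We put $\ell=\log(pn)$ and abbreviate ``with probability tending to one'' by wp\,$\to1$. Positive constants $c,C$ may change from line to line.

\section{Setting}

Fix $\tau\in(0,1)$. Let $x_i=X(z_i)\in\mathbb R^p$ and $w_i=(d_i,x_i')'$, and call $(d_i,z_i)_{i\le n}$ the design. Let $F_i$ be the distribution function of $y_i$ given $(d_i,z_i)$, and write its $u$-quantile as
$$Q_{ui}=w_i'\eta_u+r_{ui},\qquad \eta_u=(\alpha_u,\beta_u')',$$
so that $g_\tau(z_i)=x_i'\beta_\tau+r_{\tau i}$. Put $\epsilon_i=y_i-Q_{\tau i}$ and $f_i=F_i'(Q_{\tau i})$. The vector $\theta_0$ and the residuals $v_i$ are defined by
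$$v_i=f_i(d_i-x_i'\theta_0),\qquad \bE[fvx]=0 .$$
The variables $U_i=F_i(y_i)$ are i.i.d.\ uniform and independent of the design. We put $\psi_i=\tau-1\{U_i\le\tau\}$ and $V=\bE[v^2]$.

\subsection{Methods}

With $\rho_u(t)=t(u-1\{t\le0\})$, let
$$\hat\eta_u\in\arg\min_\eta\ \En[\rho_u(y-w'\eta)]+\frac{\lambda_u}{n}\sum_j\|w_j\|_n|\eta_j|,\qquad S_u=\Big\{j:|\hat\beta_{uj}|\ge\frac{\lambda_u}{n\|x_j\|_n}\Big\},$$
and let $\tilde\eta_u$ be the $u$-quantile regression of $y$ on $d$ and $x_{S_u}$. Given the density estimates $\hat f_i$ of Section \ref{sec:dens}, let
$$\hat\theta\in\arg\min_\theta\ \En[\hat f^2(d-x'\theta)^2]+\frac\lambda n\sum_j\Gamma_j|\theta_j| .$$
Let $\hat T$ be the support of $\hat\theta$, let $\tilde\theta$ be the least squares fit of $\hat fd$ on $\hat fx_{\hat T}$, and put $\hat v_i=\hat f_i(d_i-x_i'\tilde\theta)$.

\begin{algorithm}[Orthogonal score]
Put $\hat\psi_i(\alpha)=(\tau-1\{y_i\le d_i\alpha+x_i'\tilde\beta_\tau\})\hat v_i$ and $\check\beta=\tilde\beta_\tau$. Let $\check\alpha^{OS}$ be any minimizer of
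$$L_n(\alpha)=\frac{(\En[\hat\psi(\alpha)])^2}{\En[\hat\psi^2(\alpha)]}\quad\text{over}\quad\cA=\Big\{\alpha:|\alpha-\tilde\alpha_\tau|\le\frac{10}{\|d\|_n\log n}\Big\}.$$
\end{algorithm}

\begin{algorithm}[Double selection]
Let $\check\eta=(\check\alpha^{DS},\check\beta')'$ minimize $\En[\hat f\rho_\tau(y-w'\eta)]$ over vectors whose $x$-part is supported on $T=S_\tau\cup\hat T$.
\end{algorithm}

\begin{remark}[Tuning parameters]
Fix $c_0>1$ (BCK take $1.1$) and let $z_n=\Phi^{-1}(1-0.025/(pn))\sim\sqrt{2\ell}$. We take $\lambda_u=c_0\sqrt{nu(1-u)}\,z_n$ and $\lambda\ge2c_0\sqrt n\,z_n$. The Lasso step is run twice: first with $\Gamma_j=\max_i\|\hat f_ix_i\|_\infty\|\hat fd\|_n$, and then with $\Gamma_j=\|\hat fx_j\hat v\|_n$, where $\hat v$ comes from the first run.
\end{remark}

\begin{remark}[Standard errors]
For either algorithm, let $\check w_i$ consist of $d_i$ and the controls in $\hat T\cup{\rm supp}(\check\beta)$. The variance estimators are
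\begin{gather*}
\hat\sigma_{1n}^2=\tau(1-\tau)/\En[\hat v^2],\qquad \hat\sigma_{2n}^2=\tau(1-\tau)\big[(\En[\hat f^2\check w\check w'])^{-1}\big]_{11},\\
\hat\sigma_{3n}^2=(\En[\hat fd\hat v])^{-2}\,\En[(\tau-1\{y\le d\check\alpha+x'\check\beta\})^2\hat v^2].
\end{gather*}
\end{remark}

\subsection{Estimation of the Conditional Density}\label{sec:dens}

For a bandwidth $h$, put
$$1/\hat f_i=h^{-1}\sum_{u\in\cU}c_uw_i'\tilde\eta_u .$$
The rule of order $\bar k=2$ has $\cU=\{\tau\pm h\}$ and $c_{\tau\pm h}=\pm1/2$. The rule of order $\bar k=4$ has $\cU=\{\tau\pm h,\tau\pm2h\}$, $c_{\tau\pm h}=\pm2/3$ and $c_{\tau\pm2h}=\mp1/12$.

\begin{remark}[Conventions]
BCK do not say which solution to take when a convex program has several. We take the lexicographically smallest. We also correct three misprints in \cite{BCK}: the threshold in $S_u$ needs the factor $1/n$ used in their proof, the weight $2/3$ is printed as $3/4$, and $\mathbb U_n$ below is normalized as in their Section 3.3.
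\end{remark}

\section{Theoretical Analysis}

\subsection{Regularity Conditions}

Fix $q\ge4$ and a sequence $\delta_n\downarrow0$.

\medskip\noindent\textbf{Condition AS.} {\it (i) $\|\theta_0\|\le C$. (ii) For some $s\ge1$ and $\theta_\tau$, with $r_{\theta i}=x_i'(\theta_0-\theta_\tau)$, we have $\|\beta_\tau\|_0\vee\|\theta_\tau\|_0\le s$, $\bE[r_\tau^2+r_\theta^2]\le Cs/n$ and $\|\theta_0-\theta_\tau\|_1\le s\sqrt{\ell/n}$. (iii) $F_i$ is twice continuously differentiable, $F_i'+|F_i''|\le C$, and $f_i\ge c$.}

\medskip\noindent\textbf{Condition M.} {\it (i) For all $\xi$ and $j$, $\bE[(w'\xi)^2]\ge c\|\xi\|^2$, $\bE[(w'\xi)^4]\le C\|\xi\|^4$, $\bE[(fvx_j)^2]\ge c$ and $\bE[|fvx_j|^3]\le C$. (ii) $|\bE[fvr_\tau]|\le\delta_nn^{-1/2}$. (iii) The quantity $K_q=(\Ep\max_i\|(w_i',v_i)\|_\infty^q)^{1/q}$ satisfies $(K_q^2s^2+s^3)\ell^3\le\delta_nn$ and $K_q^4s\ell\log^3n\le\delta_nn$.}

\medskip\noindent\textbf{Condition D.} {\it (i) For $u\in\cU$, we have $\|\beta_u\|_0\le s$, $F_i'(Q_{ui})\ge c$, $|r_{ui}|\le\delta_nh$ and $\bE[r_u^2]\le\delta_nn^{-1/2}$. (ii) With $m=s+ns\ell/(h\lambda)^2+(nh^{\bar k}/\lambda)^2$, we have $h^{\bar k}\sqrt{m\ell}\le\delta_n$ and
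$$\max\big\{h^{-2}K_q^2s\ell,\ \ \lambda K_q^2\sqrt s,\ \ h^{-2}sm\ell,\ \ \lambda\sqrt{sm\ell},\ \ K_q^2m\ell^2\log^3n\big\}\le\delta_nn .$$
(iii) (a) $|h^{-1}\sum_{u\in\cU}c_uQ_{ui}-1/f_i|\le Ch^{\bar k}$; (b) $\bE[r_u^2]\le Cs\ell/n$ for $u\in\cU$; (c) $h^{-2}K_q^2s^2\ell\le\delta_nn$.}

\medskip
Conditions AS, M and D(i,ii) are those of BCK, less a few requirements that we do not need. Our $m$ has the order of their $\tilde s_{\theta\tau}$. Condition D(iii) is missing from their list, but their proof depends on it. Part (a) is the smoothness they assume in words when introducing $\bar k$. Parts (b) and (c) express, in terms of moments, the hypotheses of their Lemma 19, which supplies their rates for $\hat f$. Appendix \ref{app:ex} shows that the theorem is false if either (b) or (c) is deleted.

\subsection{Main Result}

\begin{theorem}[Belloni, Chernozhukov and Kato]\label{thm}
Suppose Conditions AS, M and D hold for each $n$. Let $\sigma_n^2=\tau(1-\tau)/V$ and $\mathbb U_n=\{\tau(1-\tau)V\}^{-1/2}\sqrt n\,\En[\psi v]$. Then, for $\check\alpha=\check\alpha^{OS}$ and for $\check\alpha=\check\alpha^{DS}$,
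$$\sigma_n^{-1}\sqrt n(\check\alpha-\alpha_\tau)=\mathbb U_n+o_P(1),\qquad\mathbb U_n\rightsquigarrow N(0,1).$$
In particular $\sqrt n(\check\alpha^{OS}-\check\alpha^{DS})=o_P(1)$. Moreover, $nL_n(\alpha_\tau)=\mathbb U_n^2+o_P(1)\rightsquigarrow\chi^2(1)$, and $\hat\sigma_{kn}/\sigma_n\to_P1$ for $k=1,2,3$.
\end{theorem}

Since the sequence of laws is arbitrary, the conclusions hold uniformly over all laws that satisfy the conditions.

\begin{remark}[Growth conditions]
The proof in \cite{BCK} also invokes $h^{-2}sm\ell^2+K_q^2m^2\ell^2=o(n)$. For double selection it treats $\hat f$ as a function of the design, and it applies to $\check\beta$ a bound verified for $O(s)$-sparse vectors. At sparsity $m$ that bound would require $m^3\ell^3=o(n)$. The proof below needs none of these additional assumptions.
\end{remark}

\appendix

\section{Additional Discussion: Condition D(iii)}\label{app:ex}

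This appendix is not used in the proof. In both examples $\tau=1/2$, $\bar k=2$, $\lambda=\sqrt{n\ell}/h$, $m\asymp s$, and $\alpha_u=0$, $\beta_\tau=0$, $\theta_0=0$.

\emph{Without (b), the estimator can be biased.} Let $p=1$, $x=1$, $s\asymp n^{1/5}$, $h=n^{-1/4}$, $a=n^{-2/5}$ and $b=n^{-1/20}$. Let $d,t,e$ be independent, with $d$ a uniform sign, ${\rm P}(t=\pm1)\propto(1\pm b)^2$ and $e\sim N(0,1)$. Put $z=dt$ and $y=az+(1+bt)e$. Then $\bE[fvr_\tau]=a\bE[f^2t]=0$, and with $\beta_u=\Phi^{-1}(u)$ all conditions except (b) hold. The weights depend on $d$ alone. So, whenever they are positive, $\check\alpha^{DS}$ lies between sample medians of $dy$ in the groups $d=1$ and $d=-1$. In each group the population median $M$ solves $\sum_\pm(1\pm b)(M\mp a)=O(a^3)$, so $M=ab+O(a^3)$. Hence $\sqrt n\,\check\alpha^{DS}\to_P\infty$.

\emph{Without (c), the estimators can be undefined.} Let $p=s\asymp n^{1/4}$, $h=n^{-1/5}$ and $A=n^{1/12}$. Let the $y_i$ be $N(0,1)$ and independent of the design. The first observation has regressors $(0,0,A,\dots,A)$. For $i\ge2$, let $x_{i1}=1$ and let the other regressors be independent uniform signs. With $\beta_u=\Phi^{-1}(u)(1,b,\dots,b)'$ and $b=1/(A(p-1))$, all conditions except (c) hold. The scores of the penalized fit on $(d,x_1)$ alone are independent of the other regressors. By Hoeffding's inequality, wp\,$\to1$ they satisfy the remaining optimality conditions of the full program strictly. Then $S_u\subset\{1\}$, both fitted quantiles of the first observation vanish, and $1/\hat f_1=0$.

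\section{Analysis of the Estimators}\label{app:an}

This appendix states the lemmas. They are proved in Appendix \ref{app:pf}.

\subsection{Preliminaries}

We first reduce to a bounded design. Let $K/K_q\to\infty$ so slowly that the growth conditions hold with $K$ in place of $K_q$, for a new $\delta_n$. The event $\{\max_i\|(w_i',v_i)\|_\infty\le K\}$ has probability tending to one, so we may condition on it. This preserves independence and each $F_i$, and we keep $\theta_0$ and $v_i$ unchanged. The probabilities removed from the $n$ observations sum to $o(1)$. By H\"older's inequality, a mean $\bE[Z]$ therefore changes by $(\bE|Z|^r)^{1/r}o(n^{1/r-1})$. Apply this with $r=2$ to $(w'\xi)^2$, $v^2$ and $fvx'\xi$, with $r=3/2$ to $(fvx_j)^2$, and with $r=4/3$ to $fvr_\tau$. All moment bounds persist and $V$ changes by $o(1)$. From now on,
\begin{equation}\label{bdd}
\|(w_i',v_i)\|_\infty\le K,\qquad\|\bE[fvx]\|+|\bE[fvr_\tau]|=o(n^{-1/2}),
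\end{equation}
which replaces exact orthogonality. Note that $V\asymp1$, $\bE[v^4]\lesssim1$ and $\bE[fvd]=V+o(n^{-1/2})$.

The rates that occur are
$$N=\sqrt{s\ell/n},\quad R=N+\sqrt{m/n},\quad\zeta=N/h+h^{\bar k},\quad\mu=\lambda/n,\quad\kappa=\mu\sqrt m\asymp\mu\sqrt s+\zeta .$$
Condition D(ii) gives $\kappa(\sqrt m+\sqrt{s\ell})\to0$, that is, $\kappa R=o(n^{-1/2})$. Since $\kappa\gtrsim\sqrt{m\ell/n}+N/h$, this and M(iii) give
\begin{equation}\label{growth}
\kappa R+R^2+R\sqrt{m\ell/n}+RN/h+KN^2+N^{3/2}=o(n^{-1/2}),\qquad m^2\ell=o(n).
\end{equation}

\subsection{Rates of Convergence}

\begin{lemma}[Quantile regression]\label{lem:qr}
For $u\in\cU\cup\{\tau\}$ we have $|S_u|\lp s$. For $\eta=\hat\eta_u$ and $\eta=\tilde\eta_u$ we have $\|\eta-\eta_u\|\lp N$ and $\|\eta-\eta_u\|_1\lp\sqrt sN$.
\end{lemma}

Define $f_i^\circ$ by $1/f_i^\circ=h^{-1}\sum_{u\in\cU}c_uw_i'\eta_u$, and put $v_i^\circ=v_if_i^\circ/f_i$. By Condition D,
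\begin{equation}\label{fo}
|f_i^\circ-f_i|\lesssim h^{\bar k}+\sum_{u\in\cU}|r_{ui}|/h=o(1)\ \text{ uniformly in }i,\qquad\bE[(f^\circ-f)^2]\lesssim\zeta^2 .
\end{equation}

\begin{lemma}[Lasso with estimated weights]\label{lem:lasso}
We have $\max_i|\hat f_i-f_i|\to_P0$, $|\hat T|\lp m$, $\max_i|\hat v_i|\lp K$ and $\|\hat v-v^\circ\|_n\lp\kappa$. The last bound also holds for the least squares residuals of $\hat fd$ on $\hat fx_J$, for any $J\supset\hat T$ with $|J|\lp m$.
\end{lemma}

\subsection{Two Ways of Conditioning}

A \emph{label} is a list $(S_u,I_u)$, $u\in\cU\cup\{\tau\}$, where $S_u$ is a set of controls and $I_u$ is a set of $|S_u|+1$ observations. Put $I=\bigcup_uI_u$. To \emph{fix a label} is to condition on the design and on $(y_i)_{i\in I}$, and to run the algorithms with these $S_u$, taking for $\tilde\eta_u$ the fit on $(d,x_{S_u})$ that interpolates $I_u$. The label is discarded if some step is undefined or some weight is not positive. With a label fixed, $\tilde\eta_u,\hat f,\hat v$ and $T$ are constants, and the $U_i$, $i\notin I$, are still i.i.d.\ uniform.

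\begin{lemma}[Compression]\label{lem:comp}
Suppose an inequality with a parameter $t\ge1$ holds, for each fixed label, with conditional probability at least $1-n^Ce^{-t}$. Then it holds for the actual estimators, with $t\lp s\ell$ and $|I|\lp s$. In particular, for non-random functions $H=H_n$ with $|H|\le2$ and $\int_0^1H=0$,
\begin{equation}\label{swap}
\En[\hat vH(U)]\doteq\En[vH(U)] .
\end{equation}
\end{lemma}

Next, condition on the design and consider a finite list of quantile regressions, possibly penalized or positively weighted. The regressors and weights of each may depend on the earlier fits, and the list stops if a step is undefined. Let $\cG$ be generated by the fits and the signs ($+$, $0$ or $-$) of all their residuals. The \emph{levels} of observation $i$ are the numbers $F_i(w_i'\eta)$, as $\eta$ runs over the fits.

\begin{lemma}[Conditioning on the fits]\label{lem:box}
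(i) Given $\cG$, the $U_i$ are independent. Each either equals one of its levels or is uniform on one of the intervals into which its levels cut $(0,1)$.

(ii) Let $H_i$ be $\cG$-measurable functions with $|H_i|\le B$. Suppose that $\Ep[H_i(U_i)-H^*(U_i)\mid\cG]=0$ for a bounded non-random $H^*$ with $\int_0^1H^*=0$. Then, for constants $c_i$ and $t\ge1$, with probability at least $1-2ne^{-t}$,
$$\Big|\sum_ic_iH_i(U_i)\Big|\le2\Big\{t\sum_ic_i^2H_i^2(U_i)\Big\}^{1/2}+2Bt\max_i|c_i| .$$
If some responses are held fixed, both statements hold for the remaining observations.
\end{lemma}

\subsection{The Smooth Part of the Score}

Call a random vector $\eta$ \emph{regular} if $\|\eta-\eta_\tau\|\lp R$ and $\|\eta-\eta_\tau\|_1\lp\sqrt mR$. By Lemma \ref{lem:qr}, $\hat\eta_\tau$ and $(\alpha_\tau,\tilde\beta_\tau')'$ are regular.

\begin{lemma}[Double selection rate]\label{lem:ds}
The vector $\check\eta$ is regular.
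\end{lemma}

\begin{lemma}[Smooth terms]\label{lem:smooth}
Let $\eta=(\alpha,\beta')'$ and $\bar\eta$ be regular, with levels $\pi_i=F_i(w_i'\eta)$ and $\bar\pi_i=F_i(w_i'\bar\eta)$. Inside $\bE$, hold $\eta$ and $\bar\eta$ fixed.

(i) If $\varphi(u,a,\bar a)$ is $C$-Lipschitz in $(a,\bar a)\in[0,1]^2$ and $\varphi(u,\tau,\tau)=0$, then $\En[\hat v\varphi(U,\pi,\bar\pi)]\doteq\bE[v^\circ\varphi(U,\pi,\bar\pi)]$. The same holds with $|\hat v|$ and $|v^\circ|$.

(ii) $\bE[v^\circ(\pi-\tau)]\doteq V(\alpha-\alpha_\tau)$ and $\En[|\hat v|(\pi-\tau)^2]\doteq0$.

(iii) $N\,\|\hat v\min(1,|\pi-\tau|/h)\|_n\doteq0$.
\end{lemma}

\section{Proof of the Main Result}

Lyapunov's theorem gives $\mathbb U_n\rightsquigarrow N(0,1)$. In Parts 1 and 2 we prove $V(\check\alpha-\alpha_\tau)\doteq\En[\psi v]$.

\medskip\noindent\textbf{Part 1. Orthogonal score.}
Write $\Delta=\alpha-\alpha_\tau$. By Lemma \ref{lem:qr}, $|\Delta|\lp1/\log n$ on $\cA$, and $\cA\supset\{|\Delta|\le c/\log n\}$ wp\,$\to1$. Put $t_i=d_i\alpha+x_i'\tilde\beta_\tau-Q_{\tau i}$ and $\pi_i=F_i(Q_{\tau i}+t_i)$. By \eqref{gram} below, $\|t\|_n\lp N+|\Delta|$. We have
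$$\En[\hat\psi(\alpha)]=\En[\hat v\psi]-\En[\hat v(\pi-\tau)]-\En[\hat vY],\qquad Y_i=1\{\epsilon_i\le t_i\}-1\{\epsilon_i\le0\}-(\pi_i-\tau).$$
The first term is $\doteq\En[v\psi]$ by \eqref{swap}. The second is $\doteq0$ at $\Delta=0$ by Lemma \ref{lem:smooth}. Its derivative in $\alpha$ is
$$\En[\hat vd\,F'(Q_\tau+t)]=\En[fvd]+O(\|\hat v-v\|_n\|d\|_n+\|vd\|_n\|t\|_n)=V+o_P(1),$$
uniformly on $\cA$.

For the third term, fix a label. The $Y_i$, $i\notin I$, are independent and centered, with variance at most $|\pi_i-\tau|$. Apply Bernstein's inequality on a grid of mesh $n^{-2}$ in $\{|\Delta|\le1\}$, separately to the groups $\hat v_id_i\ge0$ and $\hat v_id_i<0$. In each group $n^{-1}\sum\hat v_i1\{\epsilon_i\le t_i\}$ is monotone in $\alpha$, and its mean is $CK\max_i|\hat v_i|$-Lipschitz, so the bound extends between grid points. Since $\En[\hat v^2|\pi-\tau|]\lp\kappa^2+\|v^2\|_n\|t\|_n$, Lemma \ref{lem:comp} gives
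$$|\En[\hat vY]|\lp N\big(\kappa+\sqrt{N+|\Delta|}\big)+KN^2 .$$
Using $N\sqrt{|\Delta|}\le N^{3/2}+N^{1/2}|\Delta|$ and \eqref{growth}, we obtain, uniformly on $\cA$,
\begin{equation}\label{lin}
\En[\hat\psi(\alpha)]=\En[\psi v]-V\Delta+o_P(n^{-1/2}+|\Delta|).
\end{equation}
The point $\alpha^*=\alpha_\tau+\En[\psi v]/V$ lies in $\cA$ wp\,$\to1$, and $\En[\hat\psi(\alpha^*)]\doteq0$. The denominator of $L_n$ is always between $\min(\tau,1-\tau)^2\|\hat v\|_n^2$ and $\|\hat v\|_n^2$. Hence $\En[\hat\psi(\check\alpha^{OS})]\doteq0$, and \eqref{lin} gives the claim.

\medskip\noindent\textbf{Part 2. Double selection.}
Let $\hat\pi_i$ and $\check\pi_i$ be the levels of $\hat\eta_\tau$ and $\check\eta$. We shall linearize $1\{U\le\check\pi\}$ through the identity
\begin{equation}\label{maxmin}
\phi(\check\pi)=\phi(\hat\pi\vee\check\pi)+\phi(\hat\pi\wedge\check\pi)-\phi(\hat\pi),
\end{equation}
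valid for any function $\phi$. Its advantage is that a largest level has an uncut interval above it, and a smallest level has one below it.

For $0<b\le b_0=\min(\tau,1-\tau)/3$, let $a^b$ be the point of $[\tau-b,\tau+b]$ nearest to $a$. Let $k_b^+$ and $k_b^-$ be the uniform densities on $(\tau+b,\tau+2b)$ and $(\tau-2b,\tau-b)$. Define
\begin{align*}
H_b^+(u,a)&=1\{u\le a^b\}-1\{u\le\tau\}-(a^b-\tau)k_b^+(u),& H_b^+(u)&=H_b^+(u,1),\\
H_b^-(u,a)&=1\{u<a^b\}-1\{u\le\tau\}-(a^b-\tau)k_b^-(u),& H_b^-(u)&=H_b^-(u,0).
\end{align*}
These functions are bounded by $2$, integrate to zero in $u$, and vanish outside the window $W_b=(\tau-2b,\tau+2b)$. The difference $H_b^+(\cdot,a)-H_b^+(\cdot)$ is zero if $a\ge\tau+b$. Otherwise it is supported on the interval $(a^b,\tau+2b)$, which lies above $a$. The case of $H_b^-$ is symmetric. So Lemma \ref{lem:box}(i) gives, for $\cG$-measurable $a_i$,
\begin{equation}\label{key}
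\Ep[H_b^\pm(U_i,a_i)-H_b^\pm(U_i)\mid\cG]=0,
\end{equation}
provided that no level of $i$ in $W_b$ is above $a_i$ (for $+$) or below $a_i$ (for $-$).

In Steps 1, 2 and 4, the pair $(a,\pm)$ is one of $(\hat\pi\vee\check\pi,+)$, $(\hat\pi\wedge\check\pi,-)$ and $(\hat\pi,+)$.

\emph{Step 1 (narrow window).} Let $b=h/4$. List the fits $\hat\eta_u,\tilde\eta_u$ for $u\in\cU$, followed by the one or two fits that enter $a$. Then $\hat v$ is $\cG$-measurable. By Lemma \ref{lem:qr} and Condition D, all levels of the fits at $u\in\cU$ are within $O_P(K\sqrt sN+\delta_nh)=o_P(h)$ of $u$. So they avoid $W_b$, and \eqref{key} holds for all $i$, on an event in $\cG$ whose probability tends to one. On that event $\sqrt n\,\En[\hat v\{H_b^\pm(U,a)-H_b^\pm(U)\}]$ is conditionally centered. Its conditional variance is at most
$$C\|\hat v-v\|_n^2+C\,\Ep\big[\En[v^21\{U\in W_b\}]\mid\cG\big]=o_P(1)+O_P(h).$$
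Also $\En[\hat vH_b^\pm(U)]\doteq\En[vH_b^\pm(U)]$ by \eqref{swap}, and the latter is centered with variance $O(h/n)$. Hence $\En[\hat vH_{h/4}^\pm(U,a)]\doteq0$.

\emph{Step 2 (wide window).} Let $H=H_{b_0}^\pm-H_{h/4}^\pm$. The indicators cancel when $|a-\tau|\le h/4$, so $|H(u,a)|\lesssim\min(1,|a-\tau|/h)$. Fix a label, which makes the regressors and weights of $\check\eta$ constant, and list only the fits that enter $a$. Then \eqref{key} holds for every $b$. Lemmas \ref{lem:box}(ii) and \ref{lem:comp} give
\begin{equation}\label{exp}
|\En[\hat vH(U,a)]|\lp N\|\hat vH(U,a)\|_n+KN^2,
\end{equation}
where the last term also covers the observations in $I$. The right side is $\doteq0$ by Lemma \ref{lem:smooth}(iii). With Step 1, this gives $\En[\hat vH_{b_0}^\pm(U,a)]\doteq0$.

\emph{Step 3 (zero residuals).} Let $\pi$ be $\hat\pi$ or $\check\pi$, and put $Z=\En[|\hat v|1\{U=\pi\}]$. Now let $H=H_{b_0}^+-H_{b_0}^-$. Replacing $a^{b_0}$ by $a$ changes $H_{b_0}^\pm(u,a)$ by $O((a-\tau)^2)$, so
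$$H(u,a)=1\{u=a\}-(a-\tau)(k_{b_0}^+-k_{b_0}^-)(u)+O((a-\tau)^2).$$
The variables $k_{b_0}^\pm(U_i)$ have mean one given the design. So Lemma \ref{lem:smooth}(i,ii) gives $Z\doteq\En[|\hat v|H(U,\pi)]$. Fix a label and list only the fit that defines $\pi$. Then \eqref{key} holds with both signs, so \eqref{exp} holds for this $H$, with $|\hat v|$ in place of $\hat v$. By Lemma \ref{lem:smooth}(iii), $Z\le O_P(N\sqrt{KZ})+o_P(n^{-1/2})$. As $KN^2=o(n^{-1/2})$, we get $Z\doteq0$.

\emph{Step 4 (conclusion).} In the result of Step 2, replace $a^{b_0}$ by $a$ as above, and use Step 3 to replace $1\{U<a\}$ by $1\{U\le a\}$. Lemma \ref{lem:smooth}(i,ii) yields
$$\En[\hat v(1\{U\le a\}-1\{U\le\tau\})]\doteq\En[\hat v(a-\tau)k_{b_0}^\pm(U)]\doteq\bE[v^\circ(a-\tau)].$$
By \eqref{maxmin}, the outer relation also holds for $a=\check\pi$. With \eqref{swap} and Lemma \ref{lem:smooth}(ii), it becomes
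\begin{equation}\label{dslin}
\En[\hat v(\tau-1\{U\le\check\pi\})]\doteq\En[\psi v]-V(\check\alpha^{DS}-\alpha_\tau).
\end{equation}
Optimality of $\check\eta$ gives numbers $\varsigma_i\in[\tau-1,\tau]$ with $\En[\varsigma\hat f(d,x_T')]=0$, such that $\varsigma_i=\tau-1\{U_i\le\check\pi_i\}$ whenever $U_i\ne\check\pi_i$. Since $\tilde\theta$ is supported on $T$, we have $\En[\varsigma\hat v]=0$. By Step 3, the left side of \eqref{dslin} is $\doteq0$, which proves the claim.

\medskip\noindent\textbf{Part 3. Score statistic and standard errors.}
Lemma \ref{lem:lasso} shows that $\En[\hat v^2]$ and $\En[\hat fd\hat v]$ are $V+o_P(1)$. So is $\tau(1-\tau)/\hat\sigma_{2n}^2$, because it is the mean squared residual for $J=\hat T\cup{\rm supp}(\check\beta)$. For any $t_i$ and $b>0$, the fraction of observations with $1\{\epsilon_i\le t_i\}\ne1\{\epsilon_i\le0\}$ is at most $\En[1\{|\epsilon|\le b\}]+\|t\|_n^2/b^2$. Since $\En[v^4]\lp1$, it follows that
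$$\En[(\tau-1\{\epsilon\le t\})^2\hat v^2]=\tau(1-\tau)V+o_P(1)\quad\text{whenever }\|t\|_n\to_P0 .$$
This settles $\hat\sigma_{3n}$ and the denominator of $L_n(\alpha_\tau)$. The numerator is given by \eqref{lin}. \qed

\section{Auxiliary Inequalities}

Let $Z_i$ be independent. Each of the following holds with probability at least $1-2e^{-t}$ \cite{BLM}:
\begin{itemize}
\item (Hoeffding) $|\En[Z]|\le\|c\|_n\sqrt{2t/n}$, if $\Ep Z_i=0$ and $|Z_i|\le c_i$;
\item (Bernstein) $|(\En-\bE)[Z]|\le\sqrt{2\bE[Z^2]t/n}+bt/n$, if $|Z_i|\le b$.
\end{itemize}
Apply Bernstein's inequality and a union bound to the products $w_jw_k$ and $v^2x_jx_k$. For the latter, $\bE[(vx_j)^4]\le K^2\bE[|vx_j|^3]\lesssim K^2$, so the deviations are $O(K\sqrt{\ell/n}+K^4\ell/n)=o(1/s)$. Thus wp\,$\to1$, for all $\xi$,
\begin{equation}\label{gram}
\big|\|w'\xi\|_n^2-\bE[(w'\xi)^2]\big|\lesssim\sqrt{\ell/n}\,\|\xi\|_1^2,\qquad\|vx'\xi\|_n^2\lesssim\|\xi\|^2+\|\xi\|_1^2/s .
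\end{equation}
Here $\sqrt{\ell/n}=o(1/m)$ by \eqref{growth}. In particular $\|w'\xi\|_n\asymp\|\xi\|$ for $O(m)$-sparse $\xi$, and $\|w'(\eta-\eta_\tau)\|_n\lp R$ for regular $\eta$. In the same way, with $\gamma_j^2=\bE[(fvx_j)^2]\asymp1$, we have $\max_j|\|fvx_j\|_n-\gamma_j|\to_P0$.

Let $\varepsilon_i,\varepsilon_{ik}$ be independent uniform signs. Symmetrization \cite{BLM} states that $\Ep\sup_a|(\En-\bE)[Z(a)]|\le2\Ep\sup_a|\En[\varepsilon Z(a)]|$. The contraction inequality \cite{Maurer} states that if $|\phi_i(a)-\phi_i(\bar a)|\le\|\chi_i(a)-\chi_i(\bar a)\|$ on a countable set, then
$$\Ep\sup_a\sum_i\varepsilon_i\phi_i(a)\le\sqrt2\,\Ep\sup_a\sum_{i,k}\varepsilon_{ik}\chi_{ik}(a).$$
Let $\varphi_i:\mathbb R^2\to\mathbb R$ be $\Lambda_i$-Lipschitz, where $\varphi_i$ and $\Lambda_i$ depend on observation $i$ only. Suppose $|\Lambda_iw_{ij}|\le b$ and $\bE[\Lambda^2w_j^2]\le\sigma^2$ for all $j$. These two inequalities, followed by Bernstein's, give
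\begin{equation}\label{lip}
\begin{split}
\Ep\sup_{\|\delta\|_1,\|\bar\delta\|_1\le B}\big|(\En-\bE)[\varphi(w'\delta,w'\bar\delta)-\varphi(0,0)]\big|
&\lesssim B\,\Ep\|\En[\varepsilon\Lambda w]\|_\infty\\
&\lesssim B\big(\sigma\sqrt{\ell/n}+b\ell/n\big).
\end{split}
\end{equation}

Finally, let $\|\eta\|_0\le s+1$, $\nu_j\asymp\nu$ and $|Z_j|\le(1-c)\nu_j$. Treating the coordinates on and off the support of $\eta$ separately gives, for some $c'>0$,
\begin{equation}\label{l1}
Z'\delta+\sum_j\nu_j(|\eta_j|-|\eta_j+\delta_j|)\le-c'\nu\|\delta\|_1+C\nu\sqrt s\|\delta\| .
\end{equation}

\section{Proofs for Appendix \ref{app:an}}\label{app:pf}

\begin{proof}[Proof of Lemma \ref{lem:qr}]
Put $e_i=y_i-Q_{ui}$, $\psi_{ui}=u-1\{e_i\le0\}$ and, following \cite{Knight},
$$D_i(t)=\rho_u(e_i-t)-\rho_u(e_i)+\psi_{ui}t=\int_0^t(1\{e_i\le z\}-1\{e_i\le0\})\,dz .$$
This function is nonnegative, convex and 1-Lipschitz. Up to a constant, the loss at $\eta_u+\delta$ is $G(\delta)-\En[\psi_uw']\delta$, where $G(\delta)=\En[D(w'\delta-r_u)]$. Given the design, the density bounds yield
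$$\Ep D_i(t)\le Ct^2,\qquad\Ep[1\{|e_i|\le1/\ell\}D_i(t)]\ge c\min(t^2,\ell^{-2}).$$
In particular $G(0)\lp N^2$.

\emph{Step 1.} Let $(k,A)$ be $(s,N)$ or $(m,R)$. In both cases $A\ge N\vee\sqrt{k/n}$ and $A\ell\to0$. We claim that, for random $\delta$,
\begin{equation}\label{claim}
\|\delta\|_1\lp\sqrt k(\|\delta\|+A)\ \text{ and }\ G(\delta)\lp A(\|\delta\|+A)\quad\text{imply}\quad\|\delta\|\lp A .
\end{equation}
Work on an event, of probability close to one, where both hypotheses hold with a constant $B\ge1$ and $G(0)\le BA^2$. Suppose $\|\delta\|>MA$ for a constant $M\ge1$, and rescale $\delta$ to a vector $\bar\delta$ of norm $MA$. Then $\|\bar\delta\|_1\le2BM\sqrt kA$ and, by convexity, $G(\bar\delta)\le3BMA^2$.

Let $G_1\le G$ keep only the terms with $|e_i|\le1/\ell$. Since $\min(t^2,\ell^{-2})\ge t^2-\ell^2t^4$, Condition M(i) shows that for large $n$ the mean of $G_1$ on the sphere of radius $MA$ is at least $(cM^2-C)A^2$. Its mean at $0$ is $O(A^2)$. Apply \eqref{lip} with $\Lambda_i=1\{|e_i|\le1/\ell\}$, $\sigma^2\asymp1/\ell$ and $b=K$. As $K\ell\lesssim\sqrt n$, it gives
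$$G(\bar\delta)\ge G_1(\bar\delta)\ge(cM^2-C)A^2-Z,\qquad Z\ge0,\quad\Ep Z\le CBMA^2 .$$
For large $M$ the two bounds on $G(\bar\delta)$ force $Z\ge cM^2A^2/2$, an event of probability $O(B/M)$. This proves \eqref{claim}.

\emph{Step 2.} Given the design, Bernstein's inequality with $t=\ell$ shows that wp\,$\to1$, $|\En[\psi_uw_j]|\le(1-c)\lambda_u\|w_j\|_n/n$ for all $j$. By optimality and \eqref{l1}, $\delta=\hat\eta_u-\eta_u$ satisfies
$$G(\delta)+c\sqrt{\ell/n}\,\|\delta\|_1\le G(0)+CN\|\delta\| .$$
Now \eqref{claim} gives both bounds for $\hat\eta_u$. Consequently $|S_u|\le s+C\sqrt{n/\ell}\,\|\delta\|_1\lp s$.

\emph{Step 3.} Let $\eta_u+\delta^*$ be $\eta_u$ with the controls outside $S_u$ set to zero. Then $\delta^*$ is $s$-sparse and $\|\delta^*\|\le\|\hat\eta_u-\eta_u\|+CN\lp N$. By \eqref{lip} with $\Lambda_i=1$, $G(\delta^*)\lp N^2$. The vector $\delta=\tilde\eta_u-\eta_u$ is $O_P(s)$-sparse, and optimality gives
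$$G(\delta)\le G(\delta^*)+\|\En[\psi_uw]\|_\infty\|\delta-\delta^*\|_1\lp N(\|\delta\|+N).$$
Apply \eqref{claim} again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lasso}]
\emph{Step 1 (weights and gradient).} By Lemma \ref{lem:qr} and D(iii)(c), uniformly in $i$,
$$|1/\hat f_i-1/f_i^\circ|\lesssim\sum_{u\in\cU}|w_i'(\tilde\eta_u-\eta_u)|/h\lp K\sqrt sN/h\to0 .$$
With \eqref{fo}, this proves the first claim. By \eqref{gram} and $\|vd\|_n\lp1$, we also have $\|v(\hat f-f^\circ)\|_n\lp N/h$. Write $\En[\hat f^2(d-x'\theta_\tau)x]=Z+Y$, where
$$Z=(\En-\bE)[f^\circ v^\circ x],\qquad Y=\bE[f^\circ v^\circ x]+\En\big[\{(\hat f^2-f^{\circ2})v/f+\hat f^2r_\theta\}x\big].$$
By Bernstein's inequality, wp\,$\to1$, $|Z_j|\le(1+o(1))\gamma_j\sqrt{2\ell/n}$ for all $j$. By \eqref{bdd}, \eqref{fo} and Cauchy--Schwarz, $|Y'\xi|\lp\zeta(\|\xi\|+\|x'\xi\|_n)$ uniformly in $\xi$.

\emph{Step 2 (one run).} Suppose that $\Gamma_j\ge(1-o_P(1))\gamma_j$ uniformly in $j$, and that all $\mu\Gamma_j$ are of the same order $\nu$. Then $\nu\gtrsim\mu$ and $2|Z_j|\le(1-c)\mu\Gamma_j$ wp\,$\to1$. Put $\xi=\hat\theta-\theta_\tau$ and $E=\|\xi\|+\|x'\xi\|_n$. Optimality and \eqref{l1} give
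$$\|x'\xi\|_n^2+\nu\|\xi\|_1\lp(\zeta+\nu\sqrt s)E .$$
Hence $\|\xi\|_1\lp\sqrt mE$, so $E\lp\|x'\xi\|_n$ by \eqref{gram}. Therefore $E\lp\zeta+\nu\sqrt s$.

The first-order conditions are $2|\En[\hat f^2(d-x'\hat\theta)x_j]|\le\mu\Gamma_j$, with equality on $\hat T$. Thus $|Y_j-\En[\hat f^2x_jx'\xi]|\ge c\nu$ for $j\in\hat T$. Take $J\subset\hat T$ of size $\min(|\hat T|,\lfloor\sqrt{n/\ell}\rfloor)$. Testing against a unit vector supported on $J$ and using \eqref{gram} gives $\nu\sqrt{|J|}\lp\zeta+\nu\sqrt s$. So $|J|\lp m=o(\sqrt{n/\ell})$, and $J=\hat T$ wp\,$\to1$.

Now let $\theta^J$ be the least squares fit on a set $J\supset\hat T$ with $|J|\lp m$. The normal equations and the first-order conditions give $\|\hat fx'(\theta^J-\hat\theta)\|_n^2\lesssim\nu\|\theta^J-\hat\theta\|_1$. Hence
\begin{equation}\label{post}
\|\theta^J-\theta_\tau\|\lp\zeta+\nu\sqrt s+\nu\sqrt{|J|},\qquad\|\tilde\theta-\theta_\tau\|\lp\zeta+\nu\sqrt s .
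\end{equation}

\emph{Step 3 (loadings).} The initial loadings are equal and $\lp K$. They satisfy the hypothesis of Step 2, because $\|fvx_j\|_n\le\max_i\|f_ix_i\|_\infty\|v\|_n$ and $V\le\bE[f^2d^2]+o(1)$. So the first run has $\|x'(\tilde\theta-\theta_0)\|_n\lp\zeta+K\mu\sqrt s$. Uniformly in $j$, the updated loadings are therefore
$$(1+o_P(1))\|fvx_j\|_n+O_P(K\zeta+K^2\mu\sqrt s)=\gamma_j+o_P(1).$$
Here $K^2\mu\sqrt s\to0$ by D(ii), and $K^2\zeta^2\lesssim(K^2\mu)(\kappa\sqrt m)\to0$. In the second run $\nu\asymp\mu$, and \eqref{post} gives $\|\theta^J-\theta_\tau\|\lp\kappa$. The bound on the residuals follows from
$$\hat f(d-x'\theta^J)-v^\circ=(\hat f-f^\circ)v/f+\hat fx'(\theta_\tau-\theta^J)+\hat fr_\theta .$$
Finally, $\|\tilde\theta-\theta_0\|_1\lp\sqrt m\kappa+\sqrt sN\to0$, so $\max_i|\hat v_i|\lp K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
The regressors of the observations interpolated by $\tilde\eta_u$ span $\mathbb R^{|S_u|+1}$. Otherwise the objective would be linear, hence constant, on a short segment centered at $\tilde\eta_u$, and one endpoint would be lexicographically smaller. So the actual run coincides with the run for some label, and $|S_u|\lp s$ for that label. At most $e^{CMs\ell}$ labels have all $|S_u|\le Ms$. A union bound with $t=C'Ms\ell$ proves the first claim.

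For \eqref{swap}, use Hoeffding's inequality off $I$ and Cauchy--Schwarz on $I$. This gives $|\En[(\hat v-v^\circ)H(U)]|\lp N\kappa=o(n^{-1/2})$. The term $\En[(v^\circ-v)H(U)]$ is centered, with variance $o(1/n)$ by \eqref{fo}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:box}]
(i) Let $\eta$ be a fit for the responses $y$, and let $\bar y$ have the same residual signs at $\eta$. Near $\eta$ the two objectives differ by a constant. By convexity, $\eta$ is also the lexicographically smallest minimizer for $\bar y$. By induction along the list, the fits and signs are constant on the box whose $i$th side is either the fitted value equal to $y_i$, or the open interval between fitted values that contains $y_i$. These boxes are the atoms of $\cG$.

Fix the set $J$ of observations whose side is a point, and fix $y_J$. The corresponding boxes are open and disjoint in $\mathbb R^{J^c}$, so there are countably many. A product measure conditioned on a box is the product of its conditioned marginals. Fubini's theorem, followed by the maps $F_i$, gives (i).

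(ii) By (i), for every real $\vartheta$,
$$\Ep\prod_i\{1+\vartheta c_iH_i(U_i)\}=\Ep\prod_i\{1+\vartheta c_iH^*(U_i)\}=1 .$$
Let $\vartheta_0=1/(2B\max_i|c_i|)$ and $A=\sum_ic_i^2H_i^2(U_i)$. Use $1+z\ge e^{z-z^2}$ for $|z|\le1/2$, and apply Markov's inequality at $\vartheta=\pm\vartheta_0/j$. With probability at least $1-2ne^{-t}$,
$$\Big|\sum_ic_iH_i(U_i)\Big|\le\vartheta_0A/j+tj/\vartheta_0\quad\text{for }j=1,\dots,n .$$
Take $j=1\vee\lceil\vartheta_0\sqrt{A/t}\rceil$, which is at most $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ds}]
Fix a label and put $w_T=(d,x_T')'$. The unit sphere of $\mathbb R^{|T|+1}$ has a $1/2$-net with at most $5^{|T|+1}$ points. For each $\xi$ in the net, bound $\En[\hat f\psi w_T'\xi]$ by Hoeffding's inequality off $I$ and Cauchy--Schwarz on $I$. Lemma \ref{lem:comp} and \eqref{gram} give $\|\En[\hat f\psi w_T]\|\lp\sqrt{(m+s\ell)/n}\le R$.

Take $u=\tau$ in the proof of Lemma \ref{lem:qr}, and compare $\check\eta=\eta_\tau+\delta$ with the feasible point $\eta_\tau+\delta^*$. Since $D_i\ge0$ and $\hat f_i\asymp1$, we have wp\,$\to1$
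$$cG(\delta)\le CG(\delta^*)+\En[\hat f\psi w'](\delta-\delta^*)\lp R(\|\delta\|+R).$$
As $\delta$ is $O_P(m)$-sparse, \eqref{claim} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Put $\delta=\eta-\eta_\tau$ and $t_i=w_i'\delta-r_{\tau i}$. Then $|\pi_i-\tau|\lesssim|t_i|$ and $\|t\|_n\lp R$.

(i) Replacing $\hat v$ by $v^\circ$ costs $O_P(\kappa R)$. At $\eta=\bar\eta=\eta_\tau$ the resulting average has variance $O(K^2s/n^2)=o(1/n)$. By \eqref{lip} with $\Lambda_i=C|v_i|$, its centered increment from there is $O_P(\sqrt mR\sqrt{\ell/n})$. Now use \eqref{growth}. The same argument applies to the absolute values.

(ii) We have $\pi_i-\tau=f_it_i+O(t_i^2)$ and $\bE[|v|t^2]\lp R^2+Ks/n=o(n^{-1/2})$. With (i), this gives the second claim. By \eqref{bdd}, $\bE[fvt]\doteq V(\alpha-\alpha_\tau)$. By \eqref{fo} and D(iii)(c),
$$|\bE[f(v^\circ-v)t]|\lp\zeta R+(h^{\bar k}+KN/h)\sqrt{s/n}=o(n^{-1/2}).$$

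(iii) The square of the norm is at most a constant times
$$\|\hat v-v^\circ\|_n^2+h^{-2}\En\big[v^2\{d^2(\alpha-\alpha_\tau)^2+r_\tau^2\}\big]+\En\big[v^2\min\big(1,\{x'(\beta-\beta_\tau)\}^2/h^2\big)\big].$$
We must show that $s\ell=nN^2$ times this is $o_P(1)$. The first two terms and the mean of the third are $O_P(\kappa^2+R^2/h^2+K^2s/(nh^2))$, which suffices by \eqref{growth} and D(iii)(c). For the fluctuation of the third, apply \eqref{lip} to $x$, with $\Lambda_i=2v_i^2/h$. Since $\bE[v^4x_j^2]\le K\bE[|v|(vx_j)^2]\lesssim K$, the fluctuation times $s\ell$ is at most of order
$$s\ell\,\frac{\sqrt mR}{h}\Big(\sqrt{\frac{K\ell}n}+\frac{K^3\ell}n\Big)
=\frac{\sqrt nNR}{h}\bigg\{\Big(\frac{K^2s^2\ell^3}n\cdot\frac{m^2\ell}n\Big)^{1/4}+\Big(\frac{K^4s\ell}n\cdot\frac{K^2m\ell^2}n\Big)^{1/2}\bigg\}.$$
Each factor tends to zero by \eqref{growth}, M(iii) and D(ii).
\end{proof}

\end{document}
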